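\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cp}{\mathbin{\square}}

\begin{document}
\title{The prism over every connected Cayley graph is Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The prism over a graph $X$ is the cartesian product $X\cp K_2$. In
the usual hierarchy of relaxations of Hamiltonicity, a Hamiltonian
prism comes immediately after a Hamiltonian path. We prove that the
prism over every nontrivial connected Cayley graph is Hamiltonian,
with no restriction on the finite group, the order or the valency.
We prove the same for every connected bipartite vertex-transitive
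graph. As a consequence, a Cayley graph is Hamiltonian whenever its
generating set is irredundant and splits into two nonempty parts
that commute with each other. The proof joins even cycles by a
matching, which we obtain by averaging over the group and applying a
topological theorem of Aharoni and Berger. When the generators have
odd order, the even cycles come from a $1$-factor of a non-abelian
analogue of an $I$-graph.

\vspace{0.2cm}\noindent {\bf Keywords:} Hamiltonian cycles, Cayley
graphs, vertex-transitive graphs, prisms, $I$-graphs, matching
complexes.

\vspace{0.2cm}\noindent {\bf MSC:} 05C45, 05C25, 05C70, 05C76,
05E45.
\end{abstract}

\section{Introduction.}\label{intro}

A \emph{Hamiltonian} path or cycle of a graph passes through all of
its vertices. Lov\'asz asked in 1969 whether every finite connected
vertex-transitive graph has a Hamiltonian path, and it is
conjectured that every connected Cayley graph on at least three
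vertices has a Hamiltonian cycle. Both problems are open. The known
positive answers place restrictions on the group, the order or the
valency. They include the vertex-transitive graphs of prime-power
order \cite{Wi,MMM} and the large Cayley graphs of order $n$ and
valency at least $n^{1-c}$, for an absolute constant $c>0$
\cite{BDMP}. For arbitrary connected vertex-transitive graphs, Ma
and Zhao \cite{MZ} recently obtained cycles of linear length.

Bonvicini and Pisanski \cite{BP} determined the Hamiltonian
$I$-graphs. These graphs consist of two circulant layers of valency
$2$ joined by a $1$-factor, whose edges are called \emph{spokes}.
Here we take the two layers to be equal, but allow the group and the
valency to be arbitrary. The resulting graph is the \emph{prism}
$X\cp K_2$ over the layer $X$.

Prisms give a standard measure of how close a graph is to being
Hamiltonian (see \cite{KRKRV}). A \emph{$2$-walk} is a spanning
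closed walk visiting each vertex at most twice, and a
\emph{$3$-tree} is a spanning tree of maximum degree at most $3$.
For graphs with at least two vertices,
\[
\text{Hamiltonian path}\ \Rightarrow\ \text{Hamiltonian prism}\
\Rightarrow\ \text{$2$-walk}\ \Rightarrow\ \text{$3$-tree},
\]
and none of these implications can be reversed. For instance,
$3$-connected planar graphs have $2$-walks, but need not have
Hamiltonian prisms \cite{Sp}. Connected vertex-transitive graphs are
$1$-tough. Hence they have $3$-trees by a theorem of Win \cite{Win},
and $2$-walks by a theorem of Hasanvand \cite{Ha}. The prism is
therefore the only remaining step of this hierarchy before the
question of Lov\'asz. In valency $3$ it is settled by the following
result.

\begin{theorem}[Paulraja, \cite{Pa}]\label{th_Paulraja}
The prism over every $3$-connected cubic graph is Hamiltonian.
\end{theorem}

In higher valency it was treated for particular families, such as
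the middle-levels graphs \cite{HKRR}, which were later shown to be
Hamiltonian \cite{Mu}. Our main result covers all Cayley graphs and
all bipartite vertex-transitive graphs.

\begin{theorem}\label{th_main}
Let $X$ be a finite connected graph with at least two vertices. If
$X$ is a Cayley graph, or if $X$ is bipartite and vertex-transitive,
then the prism over $X$ is Hamiltonian.
\end{theorem}

Theorem \ref{th_main} does not settle the conjecture on Cayley
graphs, but it yields a general case of it. A generating set of a
group is \emph{irredundant} if no proper subset generates the group.
It suffices to prove the conjecture for such sets.

\begin{theorem}\label{th_commuting}
Let $S$ be an irredundant generating set of a finite group $G$.
Suppose that $S$ is the disjoint union of nonempty sets $S_1$ and
$S_2$ such that every element of $S_1$ commutes with every element
of $S_2$. Then $Cay(G,S)$ is Hamiltonian. In particular, the
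cartesian product of any two connected Cayley graphs, each with at
least two vertices, is Hamiltonian.
\end{theorem}

Note that neither factor is assumed to have a Hamiltonian path.

As in \cite{Pa,CKRR}, we obtain the Hamiltonian cycle from a
spanning \emph{even cactus} (Section \ref{sec_cacti}). We build the
cactus by joining small pieces with a matching. Ellingham and Zha
\cite{EZ} joined the cycles of a $2$-factor in this way under a
toughness hypothesis, which our graphs need not satisfy. We use
instead the topological method of Aharoni and Berger \cite{AB},
which was applied to a different problem on forests and matchings in
\cite{KMR}. Together with an average over the group, it reduces the
problem to one component of an invariant subgraph (Section
\ref{sec_linking}). Section \ref{sec_cuts} contains the necessary
bounds on edge cuts. In Section \ref{sec_quartic} we deal with
generators of odd order, using the correspondence of \cite{BP}
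between $2$-factorized quartic graphs and special cubic graphs.
Theorems \ref{th_main} and \ref{th_commuting} are proved in Section
\ref{sec_main}.

\section{Prisms, even cacti and linkable graphs.}\label{sec_cacti}

All graphs are finite, and they are simple unless they are called
multigraphs. The Cayley graph $Cay(G,S)$ has vertex-set $G$ and
edges $[g,gs]$, where $g\in G$ and $s\in S$. The group $G$ acts on
it by left multiplication.

We use two standard facts (see \cite[Chapter 3]{GR}). A connected
vertex-transitive graph of valency $d$ is $d$-edge-connected, and it
has a $1$-factor if its order is even. By the first fact, deleting
$k\geq 1$ vertices leaves at most $k$ components. Win's theorem
\cite{Win} states that a connected graph has a $3$-tree if deleting
any $k$ vertices leaves at most $k+2$ components. So every connected
vertex-transitive graph has a $3$-tree.

An \emph{even cactus} is a connected graph with at least two
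vertices and maximum degree at most $3$, in which the cycles are
even and pairwise vertex-disjoint, and every vertex of degree $3$
lies on a cycle. A vertex of an even cactus is \emph{free} if it has
degree $1$, or if it has degree $2$ and lies on a cycle. The
following lemma is well known \cite{CKRR,Sp}.

\begin{lemma}\label{lemma_cactus}
The prism over an even cactus $K$ has a Hamiltonian cycle containing
the spokes at all free vertices of $K$.
\end{lemma}

\begin{proof} This is clear for a path or an even cycle. Otherwise
$K$ has a vertex $v$ of degree $3$, which is incident with a bridge
$e$. Let $K'$ be the component of $K-e$ containing $v$, and let
$K''$ be the other component together with $e$ and $v$. Both are
even cacti with fewer edges than $K$, and $v$ is free in both. Take
the two cycles given by induction and delete the spoke at $v$ from
each of them. The union of the resulting paths is the required
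cycle.\end{proof}

If we join a free vertex of one even cactus to a free vertex of a
disjoint even cactus by an edge, we obtain an even cactus. All the
other free vertices remain free. This motivates the following
definitions.

\begin{definition}\label{def_piece}
A \emph{piece} of a graph is a set $P$ of vertices, partitioned into
subsets called \emph{ports}, with the following property. For every
$Z\subseteq P$ meeting each port in at most one vertex, the subgraph
induced by $P$ has a spanning even cactus in which all vertices of
$Z$ are free.
\end{definition}

\begin{definition}\label{def_linkable}
A connected graph $\Gamma$ is \emph{linkable} if there exist a
partition of $V(\Gamma)$ into pieces, a set $L$ of edges joining
distinct pieces, and positive integers $q$ and $c$, such that
\begin{enumerate}
\item[(L1)] every port has at most $q$ vertices and every piece has
at least $4q$ vertices;
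\item[(L2)] every port meets at most $c$ edges of $L$, and every
nonempty proper subset of $V(\Gamma)$ that is a union of pieces is
left by at least $4c$ edges of $L$.
\end{enumerate}
\end{definition}

If there is only one piece, then (L2) holds with $L=\emptyset$. The
vertex-set of an even cycle is a piece whose ports are the single
vertices. In particular, an even cycle is linkable.

\section{Joining the pieces by a matching.}\label{sec_linking}

In this section $\tilde H_i$ denotes reduced simplicial homology
with real coefficients. The \emph{matching complex} of a multigraph
has the edges as its vertices and the matchings as its faces.

\begin{theorem}[Aharoni, Berger and Meshulam, \cite{ABM}]\label{th_ABM}
Let the edges of a loopless multigraph carry non-negative weights of
total $w$, such that the weights at each vertex add up to at most
$1/2$. Then its matching complex $\mathcal K$ satisfies
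$\tilde H_i(\mathcal K)=0$ for all $i<w-1$.
\end{theorem}

This is \cite[Theorem 1.3]{ABM} for the line graph, with each edge
represented by its incidence vector (see \cite[Section 5]{ABM}). The
weights are a feasible solution of the dual linear program used
there.

For a simplicial complex $\mathcal K$ and a set $\Phi$ of its
vertices, let $\mathcal K-\Phi$ be the subcomplex of faces disjoint
from $\Phi$. The next statement is the theorem of Aharoni and Berger
\cite{AB} on the intersection of a matroid and a complex. Since we
need it for real homology, we include a proof.

\begin{proposition}\label{pro_AB}
Let $M$ be a loopless matroid of rank $r$ on $E$, with rank function
$\rho$, and let $\mathcal K$ be a simplicial complex with vertex-set
$E$. Suppose that $\tilde H_i(\mathcal K-\Phi)=0$ for every flat
$\Phi\neq E$ and every $i\leq r-\rho(\Phi)-2$. Then some base of $M$
is a face of $\mathcal K$.
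\end{proposition}

\begin{proof} We may assume $r\geq 2$. Suppose that no base is a
face. Let $\Delta$ be the complex whose simplices are the chains of
flats other than $\emptyset$ and $E$. It has dimension $r-2$. The
closure of a nonempty face of $\mathcal K$ is a vertex of $\Delta$.
Hence barycentric subdivision, followed by taking closures, gives an
augmentation-preserving chain map $g$ from $\mathcal K$ to $\Delta$.

We construct an augmentation-preserving chain map $f$ from $\Delta$
to $\mathcal K$ such that, for every simplex
$\tau=(\Phi_0\subset\dots\subset\Phi_j)$, the chain $f(\tau)$ lies
in $\mathcal K-\Phi_0$. For $j=0$ choose any element outside
$\Phi_0$. For $j\geq 1$, by induction, $f$ sends the boundary of
$\tau$ to a reduced $(j-1)$-cycle of $\mathcal K-\Phi_0$. Since
$j-1\leq r-\rho(\Phi_0)-2$, this cycle bounds a chain of
$\mathcal K-\Phi_0$, which we take as $f(\tau)$.

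Every flat occurring in $gf(\tau)$ is the closure of a nonempty set
disjoint from $\Phi_0$, so it differs from $\Phi_0$. Thus $\tau$ has
coefficient $0$ in $gf(\tau)$. By the Hopf trace formula, $gf$ has
Lefschetz number $0$. On the other hand, $gf$ induces the zero map
on the reduced homology of $\Delta$, because
$\tilde H_i(\mathcal K)=0$ for $i\leq r-2$. So its Lefschetz number
is $1$, a contradiction.\end{proof}

We can now prove our main tool. The pieces in it need not be
invariant under any automorphism.

\begin{theorem}\label{th_linking}
Let $X$ be a connected graph and let $G$ be a vertex-transitive
group of automorphisms of $X$. If $X$ has a $G$-invariant spanning
subgraph whose components are linkable, then $X$ has a spanning even
cactus.
\end{theorem}

\begin{proof} Let $\Gamma_1,\dots,\Gamma_h$ be the components. They
are isomorphic, say of order $N$, so we can choose pieces, ports and
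sets $L_i\subseteq E(\Gamma_i)$ as in Definition \ref{def_linkable},
with the same $q$ and $c$ for all $i$. Let $E$ be the set of edges
of $X$ joining distinct pieces. Fix a set $T$ of $h-1$ edges of $X$
that connects the components $\Gamma_i$.

We assign weights to the edges of $E$. Every edge of
$L_1\cup\dots\cup L_h$ gets the weight
\[
\frac{1}{2c}\Bigl(1-\frac{4q}{N}\Bigr),
\]
which is non-negative by (L1). An edge $e$ joining distinct
components gets the weight $|\{g\in G: e\in gT\}|/|G|$. All other
edges get the weight $0$.

The weights of the first kind contribute at most $1/2-2q/N$ at each
port. The weights of the second kind are $G$-invariant and have
total $h-1$, so they contribute $2(h-1)/(hN)<2/N$ at each vertex.
Hence the edges meeting any port have total weight at most $1/2$.

Partition the pieces into $t$ classes, and call an edge
\emph{crossing} if it joins distinct classes. We claim that the
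crossing edges have total weight at least $t-1$. Let $t_i$ be the
number of classes meeting $\Gamma_i$. By (L1) we have
$t_i\leq N/(4q)$. If $t_i\geq 2$, then (L2) shows that $L_i$ has at
least $2ct_i$ crossing edges, whose weight is at least
\[
t_i\Bigl(1-\frac{4q}{N}\Bigr)\geq t_i-1.
\]
The lower bound $t_i-1$ is trivial when $t_i=1$. Now, for each $i$,
join the $t_i$ classes meeting $\Gamma_i$ by an auxiliary tree. For
every $g\in G$, these trees together with $gT$ connect all $t$
classes. So $gT$ has at least $t-1-\sum_i(t_i-1)$ crossing edges.
Averaging over $g$ and adding the weights of the first kind proves
the claim.

Let $M$ be the cycle matroid on $E$ of the connected multigraph
obtained by identifying each piece to a vertex. Let $\mathcal K$ be
the matching complex of the multigraph with edge-set $E$ obtained by
identifying each port to a vertex. If $\Phi$ is a flat of $M$ of
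corank $t-1$, then $E\setminus\Phi$ is the set of crossing edges of
a partition of the pieces into $t$ classes. By the claim and Theorem
\ref{th_ABM}, we have $\tilde H_i(\mathcal K-\Phi)=0$ for
$i\leq t-3$. Proposition \ref{pro_AB} now gives a set
$B\subseteq E$ that joins the pieces into a tree and meets each port
at most once.

In every piece choose a spanning even cactus in which the
end-vertices of the edges of $B$ are free. These cacti together with
$B$ form a spanning even cactus of $X$.\end{proof}

\section{Edge cuts in edge-transitive graphs.}\label{sec_cuts}

For a set $U$ of vertices, let $\partial(U)$ be the number of edges
leaving $U$. Any two sets $U$, $U'$ satisfy
\begin{align}
\partial(U\cap U')+\partial(U\cup U')&\leq\partial(U)+\partial(U'),
\label{eq_sub}\\
\partial(U\setminus U')+\partial(U'\setminus U)&\leq
\partial(U)+\partial(U').\label{eq_pos}
\end{align}
Throughout this section, $Y$ is a connected graph of order $n$ and
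valency $d$ that is both vertex-transitive and edge-transitive. The
next lemma follows the method of atoms of Mader and Watkins (see
\cite[Chapter 3]{GR}).

\begin{lemma}\label{lemma_atom}
Let $2\leq j\leq n/2$. The minimum of $\partial(U)$ over all sets
with $j\leq|U|\leq n-j$ is attained by a set with at most $2j-2$
vertices.
\end{lemma}

\begin{proof} Let $U$ be a smallest set attaining the minimum, so
that $|U|\leq n/2$. Suppose that $|U|\geq 2j-1$, and let $U'\neq U$
be an image of $U$ under an automorphism, with
$U\cap U'\neq\emptyset$. If $|U\cap U'|\geq j$, then
$|U\cup U'|\leq n-j$, and $U\cap U'$ attains the minimum by
\eqref{eq_sub}. Otherwise $|U\setminus U'|=|U'\setminus U|\geq j$,
and $U\setminus U'$ attains the minimum by \eqref{eq_pos}. Both
conclusions contradict the choice of $U$.

Hence distinct images of $U$ are disjoint, and an edge leaving $U$
is contained in none of them. By edge-transitivity, $U$ contains no
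edge. Then $\partial(U)=d|U|>dj$, while any $j$ vertices are left by
at most $dj$ edges. This is a contradiction.\end{proof}

\begin{corollary}\label{cor_cuts}
Let $U\subseteq V(Y)$ and set $k=\min\{|U|,n-|U|\}$.
\begin{enumerate}
\item[(a)] If $k\geq 2$, then $\partial(U)\geq 2d-2$.
\item[(b)] If $k\geq 3$ and $d\geq 6$, then $\partial(U)\geq 3d-6$.
\item[(c)] If $k\geq 4$, $d\geq 3$ and $Y$ is bipartite, then
$\partial(U)\geq 4d-8$.
\item[(d)] If $k\geq 4$, $d=7$ and some automorphism fixes a vertex
and permutes its seven neighbors cyclically, then
$\partial(U)\geq 16$.
\end{enumerate}
\end{corollary}

\begin{proof} For (a), apply Lemma \ref{lemma_atom} with $j=2$. For
(b), the choice $j=3$ gives the bound $\min\{3d-6,4d-12\}=3d-6$.

In (c), sets of $3$, $4$, $5$, $6$ vertices span at most $2$, $4$,
$6$, $9$ edges, respectively. For $d=3$ use (a). For $d=4$, the
choice $j=3$ gives $\min\{3d-4,4d-8\}=8$. For $d\geq 5$, the choice
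$j=4$ gives $\min\{4d-8,5d-12,6d-18\}=4d-8$.

Suppose that (d) fails. Taking $j=4$, we may assume $|U|\leq 6$.
Since $\partial(U)\leq 15$, either $U$ has five vertices and spans
ten edges, or it has six vertices and spans at least fourteen. In
both cases $n\geq 9$ and $Y$ contains $K_5$. So the neighbors of
each vertex induce a circulant graph of order $7$ containing $K_4$.
A non-complete circulant of order $7$ is a subgraph of the
complement of a $7$-cycle, which contains no $K_4$. Hence $Y=K_8$, a
contradiction.\end{proof}

\begin{proposition}\label{pro_bipartite}
If $Y$ is bipartite and $d\geq 2$, then $Y$ is linkable.
\end{proposition}

\begin{proof} For $d=2$ the graph is an even cycle. Let $d\geq 3$.
By K\"onig's theorem, $Y$ has a $2$-factor. Its cycles are even, and
we take them as pieces, with single vertices as ports. Let $L$
consist of all edges joining distinct pieces. Then (L1) holds with
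$q=1$, and (L2) holds with $c=d-2$ by Corollary
\ref{cor_cuts}(c).\end{proof}

\section{Quartic Cayley graphs and their special cubic
graphs.}\label{sec_quartic}

Throughout this section, $H=\langle a,b\rangle$ is a finite group in
which $a$ and $b$ have odd orders $m$ and $m'$, with
$3\leq m\leq m'$, and $b$ does not belong to $A=\langle a\rangle$.
The graph $\Gamma=Cay(H,\{a,b\})$ is quartic. We color the edges
$[g,ga]$ red and the edges $[g,gb]$ blue. The vertex-sets of the red
cycles are the left cosets of $A$, which we simply call
\emph{cosets}. Every blue edge joins distinct cosets. All
monochromatic cycles are odd, so we look for even cycles that
alternate in color.

\subsection{Alternating cycles.}\label{sec_alternating}

Following \cite{BP}, we split each vertex of $\Gamma$ into a red
half and a blue half, joined by a spoke. This gives a connected
cubic graph $I(H;a,b)$ with vertices $v_g$, $u_g$ and edges
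\[
[v_g,v_{ga}],\qquad [v_g,u_g],\qquad [u_g,u_{gb}]\qquad (g\in H).
\]
For cyclic $H$ it is an $I$-graph. The edges other than the spokes
are the \emph{rim edges}. They form disjoint \emph{rim cycles}: red
ones of length $m$ and blue ones of length $m'$.

We use Edmonds' description of the perfect matching polytope
\cite{Ed}. A non-negative weighting of the edges of a graph is a
convex combination of $1$-factors if the weights at every vertex add
up to $1$ and the edges leaving any set of odd size have weight at
least $1$.

\begin{lemma}\label{lemma_alternating}
The graph $\Gamma$ has a family $\mathcal C$ of vertex-disjoint
cycles, each alternating between red and blue edges, that covers all
but exactly one vertex of every coset.
\end{lemma}

\begin{proof} We first show that every nonempty proper union of rim
cycles of $I(H;a,b)$ is left by at least $m$ spokes. Among these
sets of vertices choose $Q$ with $\partial(Q)$ minimum and, subject
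to this, with $|Q|$ minimum. By \eqref{eq_pos}, distinct images of
$Q$ under $H$ are disjoint. A spoke leaving $Q$ is therefore
contained in no image of $Q$. Since $H$ is transitive on the spokes,
$Q$ contains no spoke. Hence $\partial(Q)=|Q|\geq m$.

Give every spoke the weight $1/m$ and every rim edge the weight
$(m-1)/(2m)$. The weights at each vertex add up to $1$. A set $U$ of
odd size is left by an odd number of edges, since the graph is
cubic. An even number of them are rim edges, so at least one is a
spoke. If some rim edge leaves $U$, then the edges leaving $U$ have
weight at least $(m-1)/m+1/m=1$. Otherwise $U$ is a nonempty proper
union of rim cycles, and the same bound follows from the previous
paragraph.

So the weighting is a convex combination of $1$-factors. Every
$1$-factor has at least one spoke at each red cycle, because $m$ is
odd. The spokes at a red cycle have total weight exactly $1$.
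Therefore any $1$-factor $F$ occurring in the combination has
exactly one spoke at each red cycle. After the spokes are
contracted, the rim edges of $F$ form the required
family.\end{proof}

\subsection{Construction of the pieces.}\label{sec_pieces}

\begin{proposition}\label{pro_quartic}
The graph $\Gamma$ is linkable.
\end{proposition}

\begin{proof} Let $Y$ be the simple graph whose vertices are the
cosets, two of them being adjacent if they are joined by a blue
edge. The group $H$ acts regularly on the blue edges. Hence $Y$ is
connected, vertex-transitive and edge-transitive. If $d$ is its
valency, then adjacent cosets are joined by exactly $\mu=2m/d$ blue
edges. Since $a$ and $b$ have odd order, $H$ has no subgroup of
index $2$. In particular, $d\geq 2$.

We distinguish four cases. In each of them, $Z$ denotes a set of
vertices that have to be free, as in Definition \ref{def_piece}.

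\smallskip

\noindent\textbf{Case 1: $d=2$.} Here $Y$ is a cycle of some length
$\ell\geq 3$. Having no subgroup of index $2$, the group $H$ acts on
it by rotations. So $A$ is normal, $\ell$ is odd, and the blue edges
between consecutive cosets form a perfect matching between them.

We show that any set $Z$ of at most five vertices is free in some
spanning even cactus. Number the cosets $A_0,\dots,A_{\ell-1}$
cyclically, so that $A_0$ contains at most one vertex of $Z$. Start
at a vertex $u\in A_0$ and visit $A_1,\dots,A_{\ell-1}$ in turn,
entering each coset by a blue edge and passing through all its
vertices along red edges. Then return by a blue edge to a vertex
$v\in A_0$. The two directions of travel in $A_{\ell-1}$ give
different vertices $v$, so we may assume $v\neq u$.

The two red paths from $u$ to $v$ have lengths of different parity.
One of them closes our path to an even cycle. Let $R$ be the other
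one. Add to the cycle all edges of $R$ except one, choosing the
omitted edge to be incident with the vertex of $Z$ on $R$, if there
is one. This gives the required cactus.

Let $N=m\ell$ and $q=\lfloor N/4\rfloor$. Since $N=9$ or
$N\geq 15$, we have $5q\geq N$. Partition $V(\Gamma)$ into at most
five ports of size at most $q$. Then $V(\Gamma)$ is a single piece
satisfying (L1).

\smallskip

\noindent\textbf{Case 2: $\mu=2$ and $m\in\{3,5\}$.} Now $d=m$ is
odd, so $Y$ has even order and has a $1$-factor. The pieces will be
the unions of two cosets matched by this $1$-factor.

Consider two matched cosets. The stabilizer of the corresponding
edge of $Y$ acts regularly on the two blue edges between them, so it
is generated by an involution $\tau$. The stabilizer of a coset has
odd order, hence $\tau$ interchanges the two cosets. The two blue
edges are $[u,v]$ and $[\tau v,\tau u]$, with $u$ and $\tau v$ in
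the same coset. They are disjoint, since otherwise $\tau$ would fix
the edge $[u,v]$. Moreover, the red distance $i$ between $u$ and
$\tau v$ equals that between $\tau u$ and $v$. The two blue edges
and the two longer red paths therefore form a cycle of even length
$2(m-i)+2$.

If $i=1$, which always holds for $m=3$, this cycle spans both
cosets, and we take single vertices as ports. If $i=2$, then $m=5$
and the cycle misses one vertex $w$ in each of the two cosets. We
let the two red neighbors of $w$ form a port, and take all other
vertices as single ports. To obtain the cactus, attach each $w$ to a
red neighbor that is not in $Z$.

Condition (L1) holds with $q=1$ for $m=3$ and with $q=2$ for $m=5$.
Let $L$ consist of the blue edges joining distinct pieces. Each
vertex in a port of size two has a blue edge inside its piece, so
every port meets at most two edges of $L$. By Corollary
\ref{cor_cuts}(a), a nonempty proper union of pieces is left by at
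least $2(2d-2)\geq 8$ edges of $L$. So (L2) holds with $c=2$.

\smallskip

\noindent\textbf{Case 3: $\mu=1$ and $m=3$.} Here $d=6$. Take the
family $\mathcal C$ of Lemma \ref{lemma_alternating}. Each coset is
a triangle $\{u,v,w\}$, where $[u,v]$ lies on a cycle of
$\mathcal C$ and $w$ is uncovered. The pieces are the unions of the
triangles met by one cycle of $\mathcal C$. The ports are the sets
$\{u,v\}$ and $\{w\}$. The cactus is obtained by attaching each $w$
to a vertex of $\{u,v\}\setminus Z$.

Since $\mu=1$, each cycle of $\mathcal C$ meets at least three
triangles. So every piece has at least nine vertices, and (L1) holds
with $q=2$. Let $L$ consist of the blue edges joining distinct
pieces. Every port meets at most two of them. As $2d-2=10$,
Corollary \ref{cor_cuts}(a) gives (L2) with $c=2$.

\smallskip

\noindent\textbf{Case 4: all remaining values.} Thus $d\geq 3$, and
either $\mu=1$ and $m\geq 5$, or $\mu=2$ and $m\geq 7$, or
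$\mu\geq 3$. Again take the family $\mathcal C$ of Lemma
\ref{lemma_alternating}. Let $Y_0$ be the spanning subgraph of $Y$
in which two cosets are adjacent if they are joined by a blue edge
of $\mathcal C$. The pieces are the unions of the cosets in one
component of $Y_0$, and the ports are the cosets.

We check Definition \ref{def_piece} for such a union $P$. Every
vertex is incident with a red edge outside $\mathcal C$. From each
red cycle in $P$ delete one such edge, choosing it to be incident
with the vertex of $Z$ on that cycle, if there is one. The remaining
red paths and the cycles of $\mathcal C$ in $P$ form a connected
graph spanning $P$. Keep these cycles, together with a spanning tree
of the multigraph obtained by contracting them. The result is an
even cactus, since the vertices on the cycles have degree at most
$3$ and the other vertices have degree at most $2$. A vertex of $Z$
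has degree $2$ if it lies on a cycle and degree $1$ otherwise, so it
is free.

Each coset meets exactly $m-1$ blue edges of $\mathcal C$. Hence the
minimum degree of $Y_0$ is at least
\[
\delta=\Bigl\lceil\frac{m-1}{\mu}\Bigr\rceil
=\Bigl\lceil\frac d2-\frac1\mu\Bigr\rceil .
\]
Note that $d$ divides $2m$, so it is not a multiple of $4$. It
follows that $\delta\geq 3$, unless $d=3$ and $\delta=2$. In the
latter case, a component of $Y_0$ with only three vertices would be
a triangle of $Y$, left by three edges. Its complement would be a
nonempty union of components, with at least three vertices. This
contradicts Corollary \ref{cor_cuts}(a). So every component of $Y_0$
has at least four vertices, and (L1) holds with $q=m$.

Let $L$ contain exactly one blue edge for each edge of $Y$ joining
distinct components of $Y_0$. Every port meets at most $c=d-\delta$
edges of $L$. It remains to show that $\partial(U)\geq 4c$ in $Y$,
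for every nonempty proper union $U$ of components of $Y_0$. Both $U$
and its complement have at least four vertices, so we can use
Corollary \ref{cor_cuts}.
\begin{itemize}
\item If $\mu=1$, then $d=2m\geq 10$ and $4c=2d+4\leq 3d-6$. Use
part (b).
\item If $\mu=2$, then $d=m$ and $4c=2d+2$. For $d\geq 9$ use part
(b). For $d=7$, the group $A$ has order $7$ and has at most two
orbits on the seven neighbors of the vertex $A$ of $Y$. So it
permutes them cyclically, and part (d) applies.
\item If $\mu\geq 3$, then $c=\lfloor d/2\rfloor$. For odd $d$ we
have $4c=2d-2$, and part (a) applies. For even $d$ we have
$d\geq 6$ and $4c=2d\leq 3d-6$, and part (b) applies.
\end{itemize}
This proves (L2) and completes the last case.\end{proof}

\section{Proof of the main Theorem; Hamiltonian Cayley
graphs.}\label{sec_main}

\begin{proof}[Proof of Theorem~{\rm\ref{th_main}}] The prism over
$K_2$ is a $4$-cycle, so assume $X\neq K_2$. By Lemma
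\ref{lemma_cactus} and Theorem \ref{th_linking}, it suffices to find
a spanning subgraph with linkable components that is invariant under
a vertex-transitive group.

Suppose first that $X$ is bipartite and vertex-transitive. Each
orbit of its automorphism group on the edges is a regular spanning
subgraph, whose components are vertex-transitive and
edge-transitive. If some orbit has valency at least $2$, then its
components are linkable by Proposition \ref{pro_bipartite}.
Otherwise there are two orbits of valency $1$, and the components of
their union are even cycles.

Now let $X=Cay(G,S)$. After deleting edges, we may assume that $S$
is irredundant. For every $S'\subseteq S$, the spanning subgraph
$Cay(G,S')$ is $G$-invariant, and its components are isomorphic to
$Cay(\langle S'\rangle,S')$. If $S$ contains an element of even
order at least $4$, or two involutions, we obtain in this way a
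subgraph whose components are even cycles. If $S$ contains two
elements of odd order, then neither is a power of the other, and we
apply Proposition \ref{pro_quartic}.

In the remaining case, $S$ consists of at most one involution and at
most one element of odd order. Then $X$ is an odd cycle or a cubic
graph. An odd cycle has a Hamiltonian path, which is an even cactus.
A connected cubic vertex-transitive graph is $3$-edge-connected,
hence $3$-connected, and Theorem \ref{th_Paulraja}
applies.\end{proof}

For Theorem \ref{th_commuting} we also need products with larger
trees, which are much easier than prisms. Part (a) of the next lemma
is due to Batagelj and Pisanski \cite{BaPi}.

\begin{lemma}\label{lemma_tree}
Let $T$ be a tree of maximum degree at most $3$.
\begin{enumerate}
\item[(a)] The graph $C\cp T$ is Hamiltonian for every cycle $C$.
\item[(b)] If $T$ contains a path with three edges, then $Y\cp T$ is
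Hamiltonian for every connected Cayley graph $Y$ with at least three
vertices.
\end{enumerate}
\end{lemma}

\begin{proof} If two disjoint cycles contain opposite edges of a
$4$-cycle, we can merge them by exchanging these edges for the other
two. For (a), choose a map $\varphi:E(T)\to E(C)$ that gives
distinct values to adjacent edges. Start with the cycles
$C\times\{x\}$, where $x\in V(T)$, and merge them along the
$4$-cycles $\varphi(e)\cp e$, where $e\in E(T)$. The resulting
Hamiltonian cycle contains the edge $\{y\}\times e$ whenever $y$ is
an end-vertex of $\varphi(e)$.

For (b), let $e_1,e_2,e_3$ be the edges of a path in $T$. The
generating set of $Y$ contains an element of order at least $3$ or
two involutions, so $Y$ has a $2$-factor invariant under the group.
Contracting its cycles gives a connected vertex-transitive graph,
which has a $3$-tree. Represent the edges of this tree by edges of
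$Y$, called \emph{links}, and color them with $1,2,3$ so that the
links at each cycle have distinct colors.

For every cycle $C$ of the $2$-factor, choose $\varphi$ as in (a) so
that $\varphi(e_i)$ meets the link of color $i$ at $C$, whenever
that link exists. This is possible: each $e_i$ has at least two
permitted values, so we can define $\varphi$ along the path first
and then extend it outwards through $T$. Finally, for every link $f$
of color $i$, merge the cycles on its two sides along the $4$-cycle
$f\cp e_i$. No edge is removed twice and the links form a tree, so
we obtain a Hamiltonian cycle of $Y\cp T$.\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th_commuting}}] The
subgroups $H_i=\langle S_i\rangle$ are nontrivial, proper and
normal, and $G=H_1H_2$. Let $T$ be a spanning tree of the Cayley
graph of $G/H_1$ with respect to the image of $S_2$. Lift $T$ to a
tree in $Cay(G,S_2)$, with vertices $g_x$ for $x\in V(T)$. Since
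$S_2$ centralizes $H_1$, the map $(h,x)\mapsto g_xh$ identifies
$Cay(H_1,S_1)\cp T$ with a spanning subgraph of $Cay(G,S)$. The same
holds with the indices interchanged.

If one of $H_1$, $H_2$ has index $2$, the result follows from
Theorem \ref{th_main}. Otherwise both have index at least $3$, and
hence both have order at least $3$. If one of them has index at
least $4$, we can take for $T$ a $3$-tree containing a path with
three edges. Indeed, for index $4$ the quotient graph has a
Hamiltonian path, and for larger index no $3$-tree is a star. Then
Lemma \ref{lemma_tree}(b) applies. If both have index $3$, then
irredundancy forces $|S_1|=|S_2|=1$. So $Cay(H_1,S_1)$ is a cycle,
and Lemma \ref{lemma_tree}(a) applies.

For the last assertion, choose an irredundant subset of the
generating set of each factor. Their union is an irredundant
generating set of the direct product of the two groups.\end{proof}

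The proof of Theorem \ref{th_main} also applies to every connected
graph with a vertex-transitive group having an edge orbit that is
bipartite of valency at least $2$. We have not been able to treat
all vertex-transitive graphs. The obstacle is parity: Lemma
\ref{lemma_alternating} depends on an invariant $2$-factorization,
which a non-bipartite edge-transitive graph need not have. It
remains open whether the prism over every nontrivial connected
vertex-transitive graph is Hamiltonian.

\end{document}
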